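\documentclass{amsart}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\uM}{\underline{M}}
\newcommand{\uH}{\underline{H}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Spec}{Spec}
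\DeclareMathOperator{\Sym}{Sym}

\title{Artin--Hasse coordinates on $n$-smooth group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kothari and Mundinger showed that commutative $n$-smooth group schemes over an arbitrary $\Fp$-algebra are classified by $n$-cosmooth Dieudonn\'e modules. We give a short proof of their theorem whose only inputs are the definition of Witt vectors, the integrality of the Artin--Hasse exponential, and Cartier duality for finite locally free group schemes. The proof also provides an atlas by affine spaces for the stack $\Sm_n$ of such group schemes, from which we read off that $\Sm_n$ is smooth and that $\Sm_{n+1} \to \Sm_n$ is smooth and surjective.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a direct proof of the Dieudonn\'e classification of $n$-smooth group schemes, and of its consequences for their moduli.

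These group schemes are modeled on the Frobenius kernels of formal Lie groups, and go back to Messing \cite[Chapter II]{Mes72} and Grothendieck \cite[Chapter VI]{Gro74}. For $n=1$ they are classified by restricted Lie algebras \cite[Expos\'e VII$_A$]{SGA3}, while formal Lie groups themselves are classified by Cartier's modules of curves \cite{Car67, Zin84}. Drinfeld conjectured a classification for every $n$, which Kothari and Mundinger proved in \cite{KM24} using both of those theories. More recently, the same authors described all finite locally free commutative group schemes with connected fibers by complexes of Cartier modules \cite{KM26}; this description also rests on Cartier's theorem. In the present article we work only with finite group schemes, and assume no earlier classification.

Let $p$ be a prime, $R$ an $\Fp$-algebra, and $n \geq 1$ an integer. Put $q = p^n$. Every group scheme below is commutative.

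\begin{definition}
A group scheme $G$ over $R$ is \emph{$n$-smooth} if, Zariski locally on $\Spec R$, it is isomorphic as a pointed scheme to $\Spec R[t_1,\dots,t_r]/(t_1^q,\dots,t_r^q)$ for some $r$, with base point $t=0$. The Cartier dual $G^\vee$ of such a group scheme is called \emph{$n$-cosmooth}.
\end{definition}

Write $\sigma$ and $v$ for the Frobenius and Verschiebung of $W(R)$. The \emph{Cartier--Dieudonn\'e ring} $D_R$ is obtained by adjoining to $W(R)$ symbols $F$ and $V$ with
\[ FV = p, \qquad Fw = \sigma(w)F, \qquad wV = V\sigma(w), \qquad VwF = v(w) \qquad (w \in W(R)). \]
In characteristic $p$ one has $v(1)=p$, so $F$ and $V$ commute.

\begin{definition}
A left $D_R$-module $M$ is \emph{$n$-cosmooth} if $V^nM=0$, the $R$-module $M/VM$ is finitely generated projective, and $\ker(V^{n-i}\colon M \to M) = V^iM$ for $0<i<n$.
\end{definition}

\begin{theoremalpha}[{\cite[Theorem A]{KM24}}]\label{thm:equiv}
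The functor $G \mapsto \Hom(G^\vee, (W_n)_R)$ is an equivalence from the category of $n$-smooth group schemes over $R$ to the category of $n$-cosmooth $D_R$-modules.
\end{theoremalpha}

\begin{remark}
As explained in \cite[\S4.5]{KM24}, Theorem \ref{thm:equiv} yields Cartier's classification of formal Lie groups over $R$ on passing to the limit in $n$. With the proof given here, that deduction is no longer circular.
\end{remark}

Denote by $\Sm_n$ the fibered category of $n$-smooth group schemes over $\Fp$-algebras, and by $\tau_n\colon \Sm_{n+1} \to \Sm_n$ the morphism $G \mapsto G[F^n]$.

\begin{theoremalpha}[{\cite[Theorem B]{KM24}}]\label{thm:smooth}
Each $\Sm_n$ is an algebraic stack, smooth over $\Fp$. Each $\tau_n$ is smooth and surjective.
\end{theoremalpha}

We now describe the argument and compare it with that of \cite{KM24}. By Cartier duality, a curve $\Spec R[t]/(t^q) \to G$ through the identity is a homomorphism from $G^\vee$ to the group of truncated series $1+c_1t+\dots+c_{q-1}t^{q-1}$. The Artin--Hasse exponential makes $W_n$ a direct factor of the latter group. We use the projection onto this factor once, and its inclusion once.

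First, one must lift homomorphisms $G^\vee \to \Ga$ to $W_n$. In \cite[\S3.2]{KM24} the obstruction in $\operatorname{Ext}^1(G^\vee,\Ga)$ is shown to vanish by means of the co-Lie complex and Grothendieck's duality formula. Here we note that a homomorphism $G^\vee \to \Ga$ is a tangent vector of $G$. It extends to a curve by the very definition of $n$-smoothness, and projecting the curve to $W_n$ gives the lift (Lemma \ref{lem:lift}).

Second, one must attach an $n$-smooth group scheme to a module. In \cite[\S4]{KM24} the module is lifted locally to a Cartier module, Cartier's theorem supplies a formal Lie group, and the resulting Frobenius kernels are glued. Here we read the structure equations of the module as equations for a subgroup $H \subseteq W_n^r$. Inspection of leading monomials shows that the coefficients of a product of $r$ Artin--Hasse exponentials are a basis for the functions on $H$ (Lemma \ref{lem:basis}). Dually, that product is a system of coordinates on $H^\vee$.

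Both constructions identify $M/VM$ with the Lie algebra, and it follows at once that they are mutually inverse. This replaces the induction on $n$ in \cite[\S3.3]{KM24}, together with its base case.

Several ingredients are borrowed. The two functors and the elementary Lemma \ref{lem:modules} are essentially those of \cite[\S\S3.1, 4.2, 4.3, 6]{KM24}, and Lemma \ref{lem:groups}(a) is a form of \cite[Lemma 2.2.3]{Dri24}. Curves, their $p$-typical parts, structure equations, and the use of sums of curves as coordinates come from the theory of formal groups, as does the description of curves by group-like series; see \cite{Car67, Haz78, Zin84}. For $n=1$, Lemma \ref{lem:basis} is the abelian case of the restricted Poincar\'e--Birkhoff--Witt theorem. The closest precedent we know for Proposition \ref{prop:coordinates} is Amano's computation \cite{Ama10} of the duals of the Frobenius kernels of the group law $X+Y+\lambda XY$, which uses the deformed Artin--Hasse series of Sekiguchi and Suwa \cite{SS01}. Finally, Drinfeld \cite[\S2.5]{Dri24} points out that $n$-cosmooth group schemes, being cut out by simple equations, are easier to handle than their duals; see also \cite{HL26} for those arising from truncated displays.

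The article is organized as follows. Section \ref{sec:prelim} fixes notation and proves three elementary lemmas. Section \ref{sec:module} passes from group schemes to modules. Section \ref{sec:group} passes from modules to group schemes and concludes the proof of Theorem \ref{thm:equiv}. Theorem \ref{thm:smooth} is proved in Section \ref{sec:stack}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We abbreviate $D_R$ to $D$ and $(W_n)_R$ to $W_n$. The letter $S$ denotes a variable $R$-algebra, $Q^*$ is the dual of an $R$-module $Q$, and $[c] \in W(R)$ is the Teichm\"uller lift of $c \in R$. The group $W_n(S)$ is a $D$-module: for $x=(x_0,\dots,x_{n-1})$,
\begin{equation}\label{eq:action}
(Fx)_l = x_l^p, \qquad Vx = (0,x_0,\dots,x_{n-2}), \qquad ([c]x)_l = c^{p^l}x_l .
\end{equation}
Its addition has the shape
\begin{equation}\label{eq:sum}
(x+y)_l = x_l+y_l+s_l(x_0,\dots,x_{l-1},y_0,\dots,y_{l-1}),
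\end{equation}
where $s_l$ is a polynomial with no constant term.

For any $D$-module $N$, the relations of $D$ show that each $V^iN$ is a submodule, and that $W(R)$ acts on $N/VN$ through $W(R)/vW(R)=R$.

\subsection{Cartier duality}\label{ss:duality}

Let $G=\Spec B$ and $H=\Spec A$ be dual finite locally free group schemes, so that $B=A^*$. For an $R$-algebra $T$, an element of
\[ A \otimes_R T = \Hom_R(B,T) \]
is a character $H_T \to (\Gm)_T$ if and only if it is an algebra homomorphism $B \to T$ \cite[\S1]{TO70}. The trivial character corresponds to the identity section of $G$. Let $I \subseteq B$ be the augmentation ideal and $\omega_G=I/I^2$. Taking $T=R[t]/(t^2)$ gives the usual identification
\[ \Lie(G) = \omega_G^* = \Hom(H,\Ga), \]
in which $\xi\colon H \to \Ga$ corresponds to the character $1+\xi t$.

\subsection{The Artin--Hasse exponential}

The series
\[ E(t) = \exp\Big(\sum_{i \geq 0} t^{p^i}/p^i\Big) = \sum_{d \geq 0} \varepsilon_d t^d \]
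has coefficients in $\Z_{(p)}$ \cite[III.1]{Dem72}, and visibly $\varepsilon_d=1/d!$ for $d<p$. For a Witt vector $x$, set $E(x,t)=\prod_l E(x_lt^{p^l})$. Let $\Lambda(S)$ be the multiplicative group of elements of $S[t]/(t^q)$ with constant term $1$. The next lemma is classical; we recall its proof.

\begin{lemma}\label{lem:AH}
The map $x \mapsto E(x,t)$ is a homomorphism $W_n \to \Lambda$. There is also a homomorphism $\pi\colon \Lambda \to W_n$ such that $\pi(h)_0$ is the coefficient of $t$ in $h$.
\end{lemma}

\begin{proof}
Over $\mathbb{Q}$ we have $E(x,t)=\exp(\sum_i w_i(x)t^{p^i}/p^i)$, where the ghost components $w_i(x)=\sum_{l \leq i}p^lx_l^{p^{i-l}}$ are additive. Hence $E(x+y,t)=E(x,t)E(y,t)$. This identity has coefficients in $\Z_{(p)}$, so it holds for all $x,y \in W(S)$. Reducing modulo $t^q$ gives the first claim.

Since $E(t)=1+t+\cdots$, every $h \in 1+tS[[t]]$ is uniquely a product $\prod_{m \geq 1}E(c_mt^m)$. Here $c_m$ depends only on $h$ modulo $t^{m+1}$, and $c_1$ is the coefficient of $t$. Writing $m=kp^l$ with $p \nmid k$, we see that the homomorphism
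\[ \prod_{p \nmid k} W(S) \to 1+tS[[t]], \qquad (x^{(k)})_k \mapsto \prod_{p \nmid k} E(x^{(k)},t^k) \]
is bijective. Thus $\pi(h)=(c_1,c_p,\dots,c_{p^{n-1}})$, the truncation of $x^{(1)}$, is a homomorphism. It is natural in $S$ and depends only on $h$ modulo $t^q$.
\end{proof}

\subsection{$n$-smooth group schemes}\label{ss:groups}

For a finitely generated projective $R$-module $Q$, put
\[ T(Q)=\Sym(Q)/(y^q : y \in Q). \]
This construction commutes with localization, and $T(R^r)=R[t_1,\dots,t_r]/(t_1^q,\dots,t_r^q)$. Declaring the elements of $Q$ primitive makes $\Spec T(Q)$ an $n$-smooth group scheme with Lie algebra $Q^*$; locally it is $\alpha_q^r$.

\begin{lemma}\label{lem:groups}
Let $G=\Spec B$ be $n$-smooth, with augmentation ideal $I$.
\begin{enumerate}[(a)]
\item The module $\omega_G$ is finitely generated projective, and any linear section of $I \to \omega_G$ extends to an isomorphism $T(\omega_G) \to B$.
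\item A homomorphism $G \to G'$ of $n$-smooth group schemes which is bijective on Lie algebras is an isomorphism.
\item Every direct factor of $G$ is $n$-smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Working locally, we have that $\omega_G$ is free of some rank $r$, that $B$ is free of rank $q^r$, and that $y^q=0$ for all $y \in I$. So $T(\omega_G) \to B$ is defined, and it is surjective because $I$ is nilpotent. A surjection between free modules of the same finite rank is bijective.

(b) Write $G'=\Spec B'$ and identify $\omega_{G'}$ with $\omega_G$. A section for $G'$ induces one for $G$. By (a), the first arrow and the composite in $T(\omega_G) \to B' \to B$ are isomorphisms.

(c) If $G=G_1 \times G_2$, then $G_i=\Spec B_i$ is closed in $G$ and $\omega_G=\omega_{G_1} \oplus \omega_{G_2}$. Both summands are projective, so we may choose a section for each $G_i$. Then $T(\omega_{G_1}) \to B_1$ is a retract of the isomorphism $T(\omega_G) \to B$, hence an isomorphism.
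\end{proof}

\subsection{$n$-cosmooth modules}

A \emph{$V$-basis} of an $n$-cosmooth module $M$ is a tuple $e_1,\dots,e_r \in M$ which reduces to an $R$-basis of $M/VM$.

\begin{lemma}\label{lem:modules}
Let $M$ be an $n$-cosmooth module.
\begin{enumerate}[(a)]
\item If $N$ is a $D$-module with $V^nN=0$, then a $D$-linear map $N \to M$ which is bijective modulo $V$ is bijective.
\item If $e_1,\dots,e_r$ is a $V$-basis, then each element of $M$ is uniquely of the form $\sum_{i=0}^{n-1}\sum_{k=1}^r V^i[c_{ik}]e_k$ with $c_{ik} \in R$. In particular, there are unique \emph{structure constants} $a_{ijk} \in R$ such that
\begin{equation}\label{eq:structure}
Fe_j=\sum_{i=0}^{n-1}\sum_{k=1}^r V^i[a_{ijk}]e_k \qquad (1 \leq j \leq r).
\end{equation}
\item The generators $e_j$ and relations \eqref{eq:structure} present $M$ among $D$-modules killed by $V^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
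For $0 \leq i<n$ the surjection $V^i\colon M/VM \to V^iM/V^{i+1}M$ is bijective. Indeed, if $i>0$ and $V^im=V^{i+1}m'$, then $m-Vm' \in \ker V^i=V^{n-i}M \subseteq VM$. This gives (b), the coefficients being determined one level at a time.

In (a), the composite $N/VN \to V^iN/V^{i+1}N \to V^iM/V^{i+1}M$ is therefore bijective. Its first arrow is surjective, so its second arrow is bijective. As the filtrations are finite, (a) follows.

For (c), let $N$ be the quotient of $D^r/V^nD^r$ by the relations \eqref{eq:structure}. By these relations, the $R$-span of the generators in $N/VN$ is stable under $F$. It is thus a $D$-submodule, and so is all of $N/VN$. The map $N/VN \to M/VM$ carries this spanning family to a basis, hence is bijective. Now apply (a).
\end{proof}

\section{From Group Schemes to Modules}\label{sec:module}

In this section $G=\Spec B$ is $n$-smooth and $H=G^\vee$. We show that the $D$-module
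\[ \uM(H)=\Hom(H,W_n) \]
is $n$-cosmooth. The components of $\phi \in \uM(H)$ are denoted $\phi_0,\dots,\phi_{n-1}$.

\subsection{Lifting tangent vectors}

\begin{lemma}\label{lem:lift}
Every homomorphism $\xi\colon H \to \Ga$ equals $\phi_0$ for some $\phi \in \uM(H)$.
\end{lemma}

\begin{proof}
View $\xi$ as a linear form on $\omega_G$. By Lemma \ref{lem:groups}(a), the rule $y \mapsto \xi(y)t$ defines an algebra homomorphism $B \cong T(\omega_G) \to R[t]/(t^q)$. By \S\ref{ss:duality}, this is a character of $H$ over $R[t]/(t^q)$ congruent to $1+\xi t$ modulo $t^2$. Evaluating it on points gives a homomorphism $\gamma\colon H \to \Lambda$. Take $\phi=\pi \circ \gamma$, with $\pi$ as in Lemma \ref{lem:AH}.
\end{proof}

\subsection{The Dieudonn\'e module is $n$-cosmooth}

\begin{corollary}\label{cor:module}
The module $\uM(H)$ is $n$-cosmooth, and $\phi \mapsto \phi_0$ induces an isomorphism of $R$-modules
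\[ \rho_H\colon \uM(H)/V\uM(H) \to \Hom(H,\Ga)=\Lie(G). \]
\end{corollary}

\begin{proof}
Put $M=\uM(H)$, which is killed by $V^n$. For $0 \leq i \leq n$, the kernel $K_i$ of $V^{n-i}$ on $M$ consists of the $\phi$ whose first $i$ components vanish. If $\phi \in K_i$ and $i<n$, then $\phi_i$ is additive by \eqref{eq:sum}. Lemma \ref{lem:lift} gives $\psi \in M$ with $\psi_0=\phi_i$, and then $\phi-V^i\psi \in K_{i+1}$. Descending induction from $K_n=0$ shows that $K_i=V^iM$ for all $i$.

The case $i=1$ says that $\rho_H$ is injective. It is surjective by Lemma \ref{lem:lift} and $R$-linear by \eqref{eq:action}. In particular $M/VM$ is finitely generated projective.
\end{proof}

\section{From Modules to Group Schemes}\label{sec:group}

To a $D$-module $M$ we attach the group functor
\[ \uH(M)\colon S \mapsto \Hom_D(M,W_n(S)). \]
In this section we prove that $\uH(M)$ is an $n$-cosmooth group scheme when $M$ is $n$-cosmooth, and deduce Theorem \ref{thm:equiv}.

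\subsection{Artin--Hasse coordinates}\label{ss:coordinates}

Let $a=(a_{ijk})$ be any family of elements of $R$, indexed by $0 \leq i<n$ and $1 \leq j,k \leq r$. Let $H_a \subseteq W_n^r$ be the closed subgroup of tuples $(x_1,\dots,x_r)$ of Witt vectors satisfying
\begin{equation}\label{eq:Ha}
Fx_j=\sum_{i,k}V^i[a_{ijk}]x_k \qquad (1 \leq j \leq r).
\end{equation}
Write $x_j=(x_{j,0},\dots,x_{j,n-1})$, and let $P$ be the polynomial ring over $R$ in the $x_{j,l}$. Equating components in \eqref{eq:Ha} and using \eqref{eq:action} and \eqref{eq:sum}, we find that $H_a=\Spec A$, where $A$ is the quotient of $P$ by $nr$ elements of the form
\begin{equation}\label{eq:f}
f_{j,l}=x_{j,l}^p-\sum_k a_{0jk}^{p^l}\,x_{k,l}-(\text{a polynomial in the $x_{k,l'}$ with $l'<l$}).
\end{equation}
Let $T=R[t_1,\dots,t_r]/(t_1^q,\dots,t_r^q)$, and define $u_\nu \in P$ for $\nu \in \{0,\dots,q-1\}^r$ by
\[ u=\prod_{j=1}^r E(x_j,t_j)=\sum_\nu u_\nu t^\nu \in P \otimes_R T. \]

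\begin{lemma}\label{lem:basis}
The images of the $u_\nu$ form an $R$-basis of $A$.
\end{lemma}

\begin{proof}
Give a monomial $x^d=\prod x_{j,l}^{d_{j,l}}$ the multidegree $(\sum_j d_{j,n-1},\dots,\sum_j d_{j,0}) \in \Z_{\geq 0}^n$. Order multidegrees lexicographically; this is a well-ordering compatible with addition. Say that $g \in P$ has \emph{leading monomial} $x^d$ if, for some $c \in R^\times$, the difference $g-cx^d$ involves only monomials of strictly smaller multidegree than $x^d$. Leading monomials multiply. By \eqref{eq:f}, $f_{j,l}$ has leading monomial $x_{j,l}^p$.

Expanding the product $u$ gives
\[ u_\nu=\sum_d \Big(\prod_{j,l}\varepsilon_{d_{j,l}}\Big)x^d, \]
where $d$ runs over the finitely many solutions of $\sum_l d_{j,l}p^l=\nu_j$ $(1 \leq j \leq r)$. Suppose a solution has $d_{j,l} \geq p$. Then $l<n-1$ because $\nu_j<q$, and replacing a factor $x_{j,l}^p$ by $x_{j,l+1}$ gives a solution of larger multidegree. So the only solution of maximal multidegree is the one formed by the base $p$ digits of the $\nu_j$; call it $d(\nu)$. Its coefficient $\prod 1/d(\nu)_{j,l}!$ is a unit. Thus $u_\nu$ has leading monomial $x^{d(\nu)}$.

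For $b \in \Z_{\geq 0}^{nr}$, put $f^b=\prod f_{j,l}^{b_{j,l}}$. Then $u_\nu f^b$ has leading monomial $x^{d(\nu)+pb}$. By division with remainder by $p$, each monomial arises in this way from exactly one pair $(\nu,b)$. Hence the $u_\nu f^b$ are a basis of $P$: they span by induction on the multidegree, and they are independent by inspection of the top multidegree in a relation. Multiplication by $f_{j,l}$ raises $b_{j,l}$ by one, so the ideal generated by the $f_{j,l}$ is the span of the basis elements with $b \neq 0$. The lemma follows.
\end{proof}

In particular $H_a$ is finite and free over $R$. Let $G_a=\Spec A^*$ be its Cartier dual.

\begin{proposition}\label{prop:coordinates}
The group scheme $G_a$ is $n$-smooth, and $x_{1,0},\dots,x_{r,0}$ is a basis of $\Lie(G_a)=\Hom(H_a,\Ga)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:AH}, $u$ is a character of $H_a$ over $T$. By \S\ref{ss:duality}, the map
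\[ A^* \to T, \qquad \lambda \mapsto \sum_\nu \lambda(u_\nu)t^\nu \]
is therefore an algebra homomorphism. It is bijective by Lemma \ref{lem:basis}. Finally,
\[ u \equiv 1+\sum_j x_{j,0}t_j \pmod{(t_1,\dots,t_r)^2}. \]
So the isomorphism $\Spec T \to G_a$ takes the origin to the identity section, and the coordinate tangent vectors to the $x_{j,0}$.
\end{proof}

\begin{example}
For $p=n=2$ and $r=1$, writing $x=(x_0,x_1)$, we have
\[ u=1+x_0t+(x_1+x_0^2)t^2+x_0x_1t^3. \]
The equation $Fx=x$ defines $H_a=\Z/4\Z$, with generator $(1,0)$. The resulting isomorphism from $\Spec R[t]/(t^4)$ to $G_a=\mu_4$ is given by the root of unity $1+t+t^2$.
\end{example}

\begin{corollary}\label{cor:group}
If $M$ is an $n$-cosmooth module, then $\uH(M)$ is an $n$-cosmooth group scheme, and the map
\[ \theta_M\colon M/VM \to \Hom(\uH(M),\Ga), \qquad m \mapsto \big(h \mapsto h(m)_0\big) \]
is bijective.
\end{corollary}

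\begin{proof}
Suppose first that $M$ has a $V$-basis $e_1,\dots,e_r$, with structure constants $a$. By Lemma \ref{lem:modules}(c), $h \mapsto (h(e_j))_j$ identifies $\uH(M)$ with $H_a$. The $R$-linear map $\theta_M$ sends $e_j$ to $x_{j,0}$, so Proposition \ref{prop:coordinates} gives both claims.

In general, choose $Q$ such that $M/VM \oplus Q$ is finite free. Corollary \ref{cor:module}, applied to the group scheme $\Spec T(Q^*)$ of \S\ref{ss:groups}, gives an $n$-cosmooth module $M'$ with $M'/VM' \cong Q$. Then $M \oplus M'$ has a $V$-basis. Hence $\theta_{M \oplus M'}=\theta_M \oplus \theta_{M'}$ is bijective, and $\uH(M \oplus M')=\uH(M) \times \uH(M')$ is $n$-cosmooth. The factor $\uH(M)$ is a retract of a finite locally free scheme, so it is finite locally free. Its dual is $n$-smooth by Lemma \ref{lem:groups}(c).
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
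By Corollaries \ref{cor:module} and \ref{cor:group}, $\uM$ and $\uH$ are contravariant functors between $n$-cosmooth group schemes and $n$-cosmooth modules. Evaluation defines natural maps
\[ \ev_M\colon M \to \uM(\uH(M)), \qquad \ev_H\colon H \to \uH(\uM(H)). \]
Directly from the definitions,
\[ \rho_{\uH(M)} \circ (\ev_M \bmod V)=\theta_M, \qquad \Hom(\ev_H,\Ga) \circ \theta_{\uM(H)}=\rho_H. \]
All the maps $\rho$ and $\theta$ are bijective. So $\ev_M$ is bijective modulo $V$, and is an isomorphism by Lemma \ref{lem:modules}(a). Likewise the Cartier dual of $\ev_H$ is bijective on Lie algebras, and is an isomorphism by Lemma \ref{lem:groups}(b). Thus $\uM$ is an anti-equivalence, and composing it with Cartier duality proves the theorem.
\end{proof}

\section{Smoothness of the Moduli Stacks}\label{sec:stack}

In this section we show that structure constants give an atlas for $\Sm_n$, in which truncation becomes a coordinate projection.

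\subsection{An atlas}

We have $\Sm_n=\coprod_r \Sm_n^r$, where $r$ is the rank of the Lie algebra. By the proof of Lemma \ref{lem:groups}(a), a finite locally free group scheme $G$ belongs to $\Sm_n^r$ exactly when it has order $q^r$, the module $\omega_G$ is locally free of rank $r$, and $y^q=0$ for all $y$ in the augmentation ideal. These conditions are fpqc local, so $\Sm_n^r$ is a stack by descent of Hopf algebras. Its diagonal is affine, since the Hopf algebra isomorphisms form a closed subscheme of the scheme of module isomorphisms.

Let $U_n=\mathbb{A}^{nr^2}_{\Fp}$ be the space of families $a=(a_{ijk})$. The formation of $G_a$ in \S\ref{ss:coordinates} commutes with base change, and so defines a morphism $\kappa_n\colon U_n \to \Sm_n^r$.

\begin{proposition}\label{prop:atlas}
The morphism $\kappa_n$ is smooth and surjective.
\end{proposition}

\begin{proof}
Let $G \in \Sm_n^r(R)$ and $H=G^\vee$, and put $X=U_n \times_{\Sm_n^r}\Spec R$. Localizing, we may assume that $\uM(H)$ has a $V$-basis $e_1,\dots,e_r$. It suffices to show that $X \cong \GL_r \times \mathbb{A}^{(n-1)r^2}$ over $R$.

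An $S$-point of $X$ is a family $a \in U_n(S)$ together with an isomorphism $H_S \to H_a$. By Proposition \ref{prop:coordinates} and Corollary \ref{cor:module} over $S$, the $r$ components $H_S \to W_n$ of this isomorphism form a $V$-basis of the $D_S$-module $\uM(H_S)$, and its structure constants are $a$. Conversely, a $V$-basis with structure constants $a$ defines a homomorphism $H_S \to H_a$ whose dual is bijective on Lie algebras, hence an isomorphism by Lemma \ref{lem:groups}(b). So $X(S)$ is the set of $V$-bases of $\uM(H_S)$.

Since $\Lie(G_S)=\Lie(G) \otimes_R S$, the images of the $e_k$ form one such basis. By Lemma \ref{lem:modules}(b), any $r$-tuple in $\uM(H_S)$ is uniquely of the form $e'_j=\sum_{i,k}V^i[c_{ijk}]e_k$ with $c_{ijk} \in S$, naturally in $S$. It is a $V$-basis if and only if the matrix $(c_{0jk})$ is invertible.
\end{proof}

\subsection{Truncation}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
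By Proposition \ref{prop:atlas}, $\Sm_n^r$ has a smooth cover by an affine space. It is therefore an algebraic stack, smooth over $\Fp$.

Let $\operatorname{pr}\colon U_{n+1} \to U_n$, $a \mapsto \bar a$, be the projection which forgets the $a_{njk}$. The restriction $W_{n+1} \to W_n$ is $D$-linear, so it induces a homomorphism $H_a \to H_{\bar a}$ preserving the $x_{j,0}$. Its dual $G_{\bar a} \to G_a$ is bijective on Lie algebras by Proposition \ref{prop:coordinates}. As $F^n$ kills $G_{\bar a}$, this dual factors through $G_a[F^n]$, which is $n$-smooth with the same Lie algebra as $G_a$. Lemma \ref{lem:groups}(b) now gives $G_{\bar a} \cong G_a[F^n]$, compatibly with base change. In other words,
\[ \tau_n \circ \kappa_{n+1} \cong \kappa_n \circ \operatorname{pr}. \]
The right side is smooth and surjective, and $\kappa_{n+1}$ is a smooth cover. Hence $\tau_n$ is smooth and surjective.
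\end{proof}

\end{document}
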